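\documentclass[twoside]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage[leqno]{amsmath}

\newtheoremstyle{slant}{\medskipamount}{\medskipamount}{\slshape}{0pt}{\bfseries}{.}{.5em}
  {{\mdseries(\thmnumber{#2})} \thmname{#1}}
\newtheoremstyle{upr}{\medskipamount}{\medskipamount}{\upshape}{0pt}{\bfseries}{.}{.5em}
  {{\mdseries(\thmnumber{#2})} \thmnote{#3}}
\theoremstyle{slant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{upr}
\newtheorem{pg}[thm]{}

\newcommand{\s}[1][R]{\mathfrak{S}_0(#1)}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\pmb{x}}
\newcommand{\pgref}[1]{\textup{(\ref{#1})}}
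\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Semidualizing modules and the Cohen-Macaulay type]
{The number of semidualizing modules over a mildly singular
Cohen-Macaulay algebra is bounded in terms of its type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Semidualizing module, Cohen-Macaulay type, Picard scheme, Segre variety}
\subjclass[2020]{13C13, 13H10, 14B05, 14C22}

\begin{abstract}
  A Cohen-Macaulay local $\mathbb{Q}$-algebra of type $r$ has at most
  $2^{r^2}$ semidualizing modules, provided that its completion has a
  deformation that is Gorenstein in codimension two or has rational
  singularities. For these rings, this makes the answer to
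  Vasconcelos' finiteness question uniform.
\end{abstract}

\maketitle

All rings below are commutative and noetherian, and $R$ is local with
maximal ideal $\m$ and residue field $k$. One calls a finitely
generated $R$-module $C$ \emph{semidualizing} when the natural map
$R\to\Hom_R(C,C)$ is bijective and $\Ext^i_R(C,C)$ vanishes for all
$i>0$. The isomorphism classes of such modules form a set $\s$.

The question of whether $\s$ is finite for a Cohen-Macaulay ring goes
back to Vasconcelos \cite[p.~97]{Vas}. Christensen and Sather-Wagstaff
\cite{CSW} proved finiteness for such rings that contain a field, and
Nasseh and Sather-Wagstaff \cite{NSW} proved it for all local rings.
Both proofs rest on counting open orbits in a variety of modules, and
that variety grows with the multiplicity of $R$.

The known computations of $\s$, for instance in \cite{SW07,SSS}, suggest
that a much smaller invariant is in control, namely the \emph{type}
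$r=\operatorname{rank}_k\Ext_R^{\depth R}(k,R)$. Sather-Wagstaff
\cite[thm.~4.1]{SW09} showed that, over a Cohen-Macaulay ring, the
length of a chain of semidualizing modules is at most the number of
prime factors of $r$, and that $|\s|\le 2$ if $r$ is prime. We know of no
earlier bound on the whole set $\s$ in terms of a composite $r$, not
even for $r=4$. The result of this paper is such a bound. It does not
involve the multiplicity, the dimension, or the embedding dimension.

\begin{thm}
  \label{thm:main}
  Let $R$ be Cohen-Macaulay of type $r$ and contain $\mathbb{Q}$.
  Assume that $\widehat{R}\cong S/(\x)$, where $S$ is a complete local
  ring, $\x$ is a possibly empty $S$-regular sequence, and one of the
  following conditions holds.
  \begin{enumerate}
  \item[\textup{(a)}] $S_\fp$ is Gorenstein for every prime ideal $\fp$
    of height at most $2$.
  \item[\textup{(b)}] $S$ has rational singularities.
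  \end{enumerate}
  One then has
  \[
    |\s| \;\le\; \sum_{ab=r}2^{(a^2-1)(b^2-1)} \;\le\; 2^{r^2},
  \]
  where the sum is over ordered pairs of positive integers. If $r=4$,
  then $|\s|\le 4$.
\end{thm}

\begin{pg}[Remark]
  Condition (b) means that $S$ is normal and that $H^i(X,\cO_X)=0$ for
  every $i>0$ and every resolution of singularities $X\to\Spec S$. For
  an excellent $\mathbb{Q}$-algebra, (a) and (b) pass to the completion.
  Thus the theorem covers all excellent Cohen-Macaulay isolated
  singularities of dimension at least $3$ in characteristic zero. It also
  covers normal toric, quotient, and generic determinantal singularities
  in that characteristic, and all their quotients by regular sequences.

  The proof does not use the finiteness theorems quoted above. It shows
  that, under (a) or (b), a semidualizing module $C$ can be recovered from
  linear algebra over the residue field: the way in which $C/\m C$ sits
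  as a tensor factor in the $r$-dimensional space $\omega/\m\omega$,
  where $\omega$ is the canonical module. We have not been able to decide
  whether a bound in terms of $r$ holds for every Cohen-Macaulay ring.
  Positive residue characteristic remains open, and so does the case of
  rings without a deformation as in the theorem.
\end{pg}

Two groups of known results are needed. The first concerns
semidualizing modules and the second concerns Picard schemes.

\begin{pg}[Fact]
  \label{fact:sdm}
  (a) Suppose $\widehat{R}\cong S/(\x)$ with $S$ complete and $\x$
  regular. If $S\to S'$ is a flat local homomorphism and $S'$ is
  complete, then $|\s|\le|\s[S']|$; this is a case of
  \cite[lem.~(4)]{CSW}.

  (b) Let $R$ be Cohen-Macaulay with a canonical module $\omega$. Every
  semidualizing $R$-module $C$ is faithful and maximal Cohen-Macaulay,
  and the evaluation map $C\otimes_R\Hom_R(C,\omega)\to\omega$ is an
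  isomorphism; see \cite[secs.~3 and 4]{Chr}.
\end{pg}

\begin{pg}[Fact]
  \label{fact:pic}
  Let $k$ be algebraically closed of characteristic zero, and let $Z$ be
  a projective $k$-scheme. The Picard functor of $Z$ is represented by a
  smooth commutative group scheme $\Pic_Z$ with Lie algebra
  $H^1(Z,\cO_Z)$, and its identity component $\Pic^0_Z$ is of finite
  type; see \cite[8.2 and 8.4]{BLR}. We use two standard properties.

  (a) If $D$ is the semilocal ring of a smooth irreducible $k$-curve at
  finitely many closed points, then $\Pic(Z\times_k\Spec D)=\Pic_Z(D)$.
  Indeed, set $D'=H^0(Z,\cO_Z)\otimes_kD$. The Leray spectral sequence
  places the kernel and cokernel of the natural map under the control of
  $\Pic(D')$ and $H^2(\Spec D',\mathbb{G}_m)$. The ring $D'$ is a
  nilpotent thickening of a product of copies of $D$, so the first group
  is zero, and the second is zero by Tsen's theorem.

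  (b) If $Z$ is defined by a nilpotent ideal $I$ in a projective
  $k$-scheme $Z'$, then the kernel of $\Pic_{Z'}\to\Pic_Z$ is a vector
  group, and the preimage of $\Pic^0_Z$ is $\Pic^0_{Z'}$. To see this,
  recall that in characteristic zero commutative unipotent groups are
  vector groups. One may therefore assume $I^2=0$, and then there is an
  exact sequence
  \[
    H^1(Z,I)\longrightarrow\Pic_{Z'}\longrightarrow\Pic_Z
    \longrightarrow H^2(Z,I)
  \]
  whose outer terms are vector groups. The kernel of
  $\Pic^0_Z\to H^2(Z,I)$ is connected, because the image of this map is
  an affine space and hence simply connected. Both claims follow.
\end{pg}

The next lemma is a form of Grothendieck's Lefschetz argument
\cite[exp.~XI]{SGA2}.

\begin{lem}
  \label{lem:lef}
  Let $B$ be a Cohen-Macaulay local ring that is a quotient of a regular
  ring, and let $\tau$ be a regular element in its maximal ideal. Let
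  $\fa$ be an ideal such that $\fa$ and its image in $B/(\tau)$ both have
  height at least $3$. A line bundle $\cN$ on $W=\Spec B\setminus V(\fa)$
  is trivial if its restriction to $W_0=W\cap\Spec B/(\tau)$ is trivial.
\end{lem}

\begin{proof}[\bf Proof]
  We may assume that $\fa$ is proper. Extend $\cN$ to a finitely
  generated $B$-module $N$. For every $\fp\in W$ one has
  \[
    \depth N_\fp+\hgt\bigl((\fa+\fp)/\fp\bigr)=\hgt(\fa+\fp)\ge 3.
  \]
  By Grothendieck's finiteness theorem \cite[thm.~9.5.2]{BS}, the module
  $H^1(W,\cN)=H^2_\fa(N)$ is finitely generated. As
  $H^1(W_0,\cO)=H^2_\fa(B/(\tau))=0$, the exact sequence
  \[
    0\longrightarrow\cN\xrightarrow{\ \tau\ }\cN\longrightarrow
    \cO_{W_0}\longrightarrow 0
  \]
  and Nakayama's lemma yield $H^1(W,\cN)=0$. Hence the unit section on
  $W_0$ lifts to a section $f$ of $\cN$. If $f$ vanishes somewhere, then
  it vanishes at a prime $\fp\in W$ of height at most $1$. A minimal
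  prime $\fq$ over $\fp+(\tau)$ has height at most $2$, so it lies in
  $W_0$. Then $f$ vanishes at $\fq$, which is absurd.
\end{proof}

The following lemma carries information from the closed fiber of a
projective $R$-scheme back to $R$. Part (b) is modeled on Boutot's
theorem \cite{Bou} that the local Picard scheme has tangent space
$H^2_\m(R)$. We argue directly, since our open set need not be the
punctured spectrum.

\begin{lem}
  \label{lem:triv}
  Let $R$ be complete and Cohen-Macaulay, with $k$ algebraically closed of
  characteristic zero. Let $Y$ be a projective $R$-scheme and $E$ its
  closed fiber with the reduced structure. Let $\cL$ be a line bundle on
  $Y$ whose restriction to $E$ lies in $\Pic^0_E$.
  \begin{enumerate}
  \item[\textup{(a)}] If $H^1(Y,\cO_Y)=0$, then $\cL$ is trivial.
  \item[\textup{(b)}] If $U\subseteq\Spec R$ is open with complement of
    codimension at least $3$, then $s^*\cL$ is trivial for every
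    $R$-morphism $s\colon U\to Y$.
  \end{enumerate}
\end{lem}

\begin{proof}[\bf Proof]
  Write $R=k[[X_1,\dots,X_e]]/I$, and set $Y_n=Y\times_R\Spec R/\m^{n+1}$.
  We first note:
  \begin{equation}
    \tag{$*$}
    \text{A line bundle on $Y$ that is trivial on every $Y_n$ is trivial.}
  \end{equation}
  Indeed, for such a bundle $\cN$, the theorem on formal functions and
  the Mittag-Leffler condition show that $H^0(Y,\cN)$ and $H^0(Y_m,\cN)$
  have the same image in $H^0(Y_0,\cN)$ for $m\gg0$. So some section of
  $\cN$ has no zeros on $Y_0$, and by properness it has none on $Y$.

  For fixed $n$, the images of the maps $\Pic^0_{Y_m}\to\Pic^0_{Y_n}$ form
  a descending chain of connected closed subgroups. Let $G_n$ be the
  subgroup at which the chain stabilizes. The maps $G_{n+1}\to G_n$ are
  surjective, and their kernels are vector groups by
  Fact~\pgref{fact:pic}(b). By the same fact, the class $\ell_n$ of
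  $\cL|_{Y_n}$ belongs to $\Pic^0_{Y_n}$ for every $n$. Hence it belongs to
  $G_n$.

  (a) In characteristic zero, the Lie algebra of $G_n$ is the image of
  $H^1(Y_m,\cO)$ in $H^1(Y_n,\cO)$ for $m\gg0$. By formal functions, this
  is the image of $H^1(Y,\cO_Y)=0$. Thus every $G_n$ is trivial, and $(*)$
  applies to $\cL$.

  (b) We connect $\cO_Y$ to $\cL$ by a one-parameter family. As $G_0$ is
  irreducible, there is a morphism from a smooth irreducible curve to
  $G_0$ that takes two distinct closed points $t_0$ and $t_1$ to $0$ and
  $\ell_0$. Let $D$ be the semilocal ring of the curve at these points. It
  is a principal ideal domain with maximal ideals $(\tau_0)$ and
  $(\tau_1)$, and we have a point $\gamma_0\in G_0(D)$.

  Suppose that $\gamma_n\in G_n(D)$ takes the values $0$ and $\ell_n$ at
  $t_0$ and $t_1$. The lifts of $\gamma_n$ to $G_{n+1}$ are the sections of
  a torsor under a vector group, and such a torsor over the affine scheme
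  $\Spec D$ is trivial. Since $D\to D/(\tau_0)\times D/(\tau_1)$ is
  surjective, there is a lift $\gamma_{n+1}$ with values $0$ and
  $\ell_{n+1}$. By Fact~\pgref{fact:pic}(a), the points $\gamma_n$ come from
  a compatible system of line bundles $\cM_n$ on the schemes
  $Y_n\times_k\Spec D$.

  Set $A=D[[X_1,\dots,X_e]]/(I)$. This ring is flat over $R$ and
  $\m A$-adically complete, and one has
  \[
    A/\m^{n+1}A=(R/\m^{n+1})\otimes_kD
    \qquad\text{and}\qquad A/(\tau_0)=R=A/(\tau_1).
  \]
  By Grothendieck's existence theorem \cite[thm.~5.1.4]{EGA}, the system
  $(\cM_n)$ comes from a line bundle $\cM$ on $Y\times_R\Spec A$. It follows
  from $(*)$ that the reduction of $\cM$ modulo $\tau_0$ is $\cO_Y$, and
  that its reduction modulo $\tau_1$ is $\cL$.

  For an $R$-algebra $B$, let $U_B$ be the preimage of $U$ in $\Spec B$.
  Set $\cP=s^*\cL$, and let $\cN$ be the pullback of $\cM$ to $U_A$ along
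  the base change of $s$. For $i=0,1$ let $B_i$ be the localization of $A$
  at the maximal ideal $\m A+(\tau_i)$. It is flat over $R$, and its closed
  fiber is a discrete valuation ring with parameter $\tau_i$. So $B_i$ is
  Cohen-Macaulay, the element $\tau_i$ is $B_i$-regular, and the complement
  of $U_{B_i}$ has codimension at least $3$. Lemma~\pgref{lem:lef} now shows
  that $\cN$ is trivial on $U_{B_0}$, and that it is isomorphic to the
  pullback of $\cP$ on $U_{B_1}$.

  The ring $B=A_{\m A}$ is a localization of both $B_0$ and $B_1$, so the
  pullback of $\cP$ to $U_B$ is trivial. Flat base change gives
  \[
    H^0(U,\cP)\otimes_RB\cong H^0(U_B,\cO)=B.
  \]
  As $B$ is faithfully flat over $R$, the module $H^0(U,\cP)$ is free of
  rank $1$. Since $U$ is quasi-affine, $\cP$ is trivial.
\end{proof}

The last lemma supplies the numbers in the theorem. For $r=ab$ we view
$k^r$ as the space of $a\times b$ matrices. The matrices of rank one form
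the Segre variety $\Sigma\cong\PP^{a-1}\times\PP^{b-1}$ in $\PP^{r-1}$,
which is defined over $\mathbb{Z}$ by the $2\times2$ minors.

\begin{lem}
  \label{lem:count}
  Let $k$ be algebraically closed of characteristic zero, and let $E$ be
  any closed subset of $\PP^{r-1}_k$. The variety
  \[
    T_{a,b}=\{\,g\in\GL_r(k)\mid g(E)\subseteq\Sigma\,\}
  \]
  has at most $2^{(a^2-1)(b^2-1)}$ connected components. It has at most
  two if $a=b=2$.
\end{lem}

\begin{proof}[\bf Proof]
  For each point $e$ of $E$, the minors of $g(e)$ are quadratic forms in
  the entries of $g$. Thus $T_{a,b}$ is open in a closed subset
  $F\subseteq\mathbb{A}^{r^2}$ that is cut out by quadrics. The image of
  $\GL_a\times\GL_b$ in $\GL_r$ is connected of dimension $a^2+b^2-1$, and
  it acts freely on $T_{a,b}$ by left multiplication. Hence every
  irreducible component of $T_{a,b}$ has codimension at most
  \[
    c=r^2-a^2-b^2+1=(a^2-1)(b^2-1).
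  \]
  Give an irreducible subvariety $Z$ of $\mathbb{A}^{r^2}$ the weight
  $2^{-\codim Z}\deg Z$. By B\'ezout's theorem, the total weight of the
  components of the intersection of $Z$ with a quadric is at most the
  weight of $Z$. The ambient space has weight $1$, so the components of
  $F$ have total weight at most $1$. At most $2^c$ of them can have
  codimension at most $c$.

  For $a=b=2$ the variety $\Sigma$ is the zero locus of $q=\det$. The map
  $g\mapsto q\circ g$ makes $T_{2,2}$ a principal $\mathrm{O}_4$-bundle over
  the set of nondegenerate quadratic forms that vanish on $E$. That set is
  open in a vector space, and $\mathrm{O}_4$ has two components.
\end{proof}

\begin{pg}[Proof of (\ref{thm:main})]
  The ring $S$ is Cohen-Macaulay of type $r$ with residue field $k$, so it
  has the form $k[[X_1,\dots,X_e]]/I$. Set
  $S'=\bar{k}[[X_1,\dots,X_e]]/(I)$. By Fact~\pgref{fact:sdm}(a) it suffices
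  to bound $|\s[S']|$.

  Let $w_1,\dots,w_r$ be minimal generators of the canonical module
  $\omega$ of $S$, and let $U\subseteq\Spec S$ be the open set on which
  $\omega$ is invertible, that is, the Gorenstein locus. The generators
  define a section $s\colon U\to\PP^{r-1}_S$; let $Y$ be its
  scheme-theoretic image. Under hypothesis (a), the complement of $U$ has
  codimension at least $3$. Under hypothesis (b), the map $Y\to\Spec S$ is
  birational, and we choose a projective resolution of singularities
  $\widetilde{Y}\to Y$; see \cite{Hir}. Then $H^1(\widetilde{Y},\cO)=0$. As
  $S$ is normal, $\widetilde{Y}\to\Spec S$ is an isomorphism over an open
  set $V\subseteq U$ whose complement has codimension at least $2$.

  The module $\omega\otimes_SS'$ is canonical for $S'$. The construction of
  $U$ and $Y$ commutes with the flat base change $S\to S'$, which also
  preserves the stated codimensions and the two stated properties of
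  $\widetilde{Y}$. We may therefore assume that $R=S'$, that $k$ is
  algebraically closed, and that all these objects are defined over $R$.
  Let $E\subseteq\PP^{r-1}_k$ be the reduced closed fiber of $Y$.

  Let $C$ be a semidualizing $R$-module. Choose minimal generators
  $u_1,\dots,u_a$ of $C$ and $v_1,\dots,v_b$ of $C^\dagger=\Hom_R(C,\omega)$.
  By Fact~\pgref{fact:sdm}(b) one has $ab=r$, and the elements $v_j(u_i)$
  generate $\omega$ minimally. So they are obtained from $w_1,\dots,w_r$ by
  a matrix $g_C\in\GL_r(R)$.

  On $U$ the module $C\otimes_RC^\dagger\cong\omega$ is invertible, and
  hence so are $C$ and $C^\dagger$. The morphism $g_C\circ s$ is the
  composite of the Segre embedding with the map
  $U\to\PP^{a-1}_R\times_R\PP^{b-1}_R$ given by the $u_i$ and the $v_j$. Thus
  $s$ factors through the closed subscheme $g_C^{-1}(\Sigma_R)$, which
  therefore contains $Y$. Let $\cL_C$ be the pullback of $\cO(1,0)$ along
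  $g_C\colon Y\to\Sigma_R$. By construction one has
  \[
    s^*\cL_C\cong C|_U .
  \]
  Moreover, the reduction $\bar{g}_C$ of $g_C$ modulo $\m$ belongs to the
  variety $T_{a,b}$ of Lemma~\pgref{lem:count}.

  We claim that the pair $(a,b)$ and the connected component of $T_{a,b}$
  that contains $\bar{g}_C$ determine $C$ up to isomorphism. Let $C'$ be a
  semidualizing module with the same data. Give $T_{a,b}$ its reduced
  structure. Then $T_{a,b}\times_kE$ is reduced, so the map
  $(g,e)\mapsto g(e)$ is a morphism from it to $\Sigma$. Pulling back
  $\cO(1,0)$ gives a morphism $T_{a,b}\to\Pic_E$, which sends $\bar{g}_C$ to
  $\cL_C|_E$ and $\bar{g}_{C'}$ to $\cL_{C'}|_E$. These two points lie in
  the same component of $\Pic_E$. In other words, the line bundle
  \[
    \cL=\cL_{C'}\otimes\cL_C^{-1}
  \]
  restricts on $E$ to an element of $\Pic^0_E$.

  Under hypothesis (a), Lemma~\pgref{lem:triv}(b) shows that $s^*\cL$ is
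  trivial, so $C|_U\cong C'|_U$. Under hypothesis (b), apply
  Lemma~\pgref{lem:triv}(a) to the pullback of $\cL$ to $\widetilde{Y}$. That
  pullback is trivial, so $C|_V\cong C'|_V$. In either case, $C$ and $C'$
  are maximal Cohen-Macaulay modules that are isomorphic outside a closed
  set of codimension at least $2$. Taking sections gives $C\cong C'$, as
  claimed.

  The first inequality now follows from Lemma~\pgref{lem:count}. For $r=4$
  the pairs $(1,4)$, $(4,1)$, and $(2,2)$ contribute at most $1+1+2$
  modules. Finally, the sum has at most $r$ terms, each at most
  $2^{(r-1)^2}$, and $r\,2^{(r-1)^2}\le2^{r^2}$.\qed
\end{pg}

We end with a class of rings for which the deformation in
Theorem~\pgref{thm:main} is essential to the argument, and with a ring
that attains the bound for $r=4$.

\begin{pg}[Example]
  Let $R$ be a complete normal Cohen-Macaulay $\mathbb{Q}$-algebra that
  is smoothable, in the weak sense that $R\cong S/(t)$ for a complete local
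  ring $S$ and a regular element $t$ with $S[1/t]$ Gorenstein. Let $\fp$ be
  a prime of $S$ of height at most $2$. If $t\notin\fp$, then $S_\fp$ is
  Gorenstein by assumption. If $t\in\fp$, then $S_\fp/(t)$ is normal of
  dimension at most $1$, so $S_\fp$ is regular. Hence $S$ satisfies (a). In
  particular, the bound holds for every smoothable normal surface
  singularity, rational or not, and for each of its quotients by a regular
  sequence.
\end{pg}

\begin{pg}[Example]
  Let $P$ be the ring defined over $\mathbb{C}$ by the maximal minors of a
  generic $2\times3$ matrix. It has type $2$ and is regular in codimension
  $3$. Let $R$ be the completion of $P\otimes_{\mathbb{C}}P$ at the
  irrelevant ideal. It has type $4$ and satisfies (a). The tensor products
  whose two factors are $P$ or its canonical module give four
  non-isomorphic semidualizing $R$-modules; cf.~\cite{SSS}. So the bound
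  for $r=4$ is sharp. We do not expect the general bound to be sharp.
\end{pg}

\end{document}
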